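\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Fullness of handle constructions via paradoxical decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Jekel, Kunnawalkam Elayavalli and Patchell proved that the iterated $3$-handle construction turns every $\mathrm{II}_1$ factor into a full one. We give a short and elementary proof of their theorem. A grading by the free group replaces their normal form computations, and the paradoxical decomposition of $\F_2$ replaces weak containment of bimodules. The argument yields a spectral gap inequality for three specified unitaries, with constant $3$.
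\end{abstract}

\maketitle

\section{Introduction}

Two $\mathrm{II}_1$ factors are \emph{elementarily equivalent} when they admit isomorphic ultrapowers \cite{FHS14}. Central sequences provide invariants for this relation, but they cannot tell two \emph{full} factors apart. Chifan, Ioana and Kunnawalkam Elayavalli \cite{CIKE23} constructed a full factor that is not elementarily equivalent to $L(\F_2)$ by repeatedly joining pairs of unitaries with chains of commuting Haar unitaries. This idea was developed in \cite{HI24,KEP25}, and Peterson \cite{Pet26} has since obtained many further examples by other methods.

The difficulty in such a construction is to check that the new commutation relations create no central sequences in the limit. For the \emph{$3$-handle construction} $M\mapsto\Theta(M)$ of Gao, Kunnawalkam Elayavalli and Patchell \cite{GKEP25}, this was first done for an input factor with property (T). Gao, Jekel, Kunnawalkam Elayavalli and Patchell then removed all hypotheses on the input \cite[Theorem A]{GJKEP26}. The purpose of this note is to give a simpler proof of their result, in the following quantitative form.

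\begin{main}\label{main}
For every $\mathrm{II}_1$ factor $M$, the iterated $3$-handle construction $\Theta(M)$ (see \S\ref{sec: fullness}) is a full $\mathrm{II}_1$ factor. In fact, there are Haar unitaries $a,b,w\in\Theta(M)$ such that
\begin{equation}\label{eq: gap}
\|x-\tau(x)1\|_2\le 3\big(\|[a,x]\|_2+\|[b,x]\|_2+\|[w,x]\|_2\big)\qquad\text{for all }x\in\Theta(M).
\end{equation}
\end{main}

The algebra $\Theta(M)$ is the limit of a tower $M=M_1\subset M_2\subset\cdots$. Each step starts from two unitaries $u_1,u_2\in M_n$ and uses three amalgamated free products to adjoin Haar unitaries $v_1,v_2,w$ with
\[
[u_1,v_1]=[v_1,w]=[w,v_2]=[v_2,u_2]=0.
\]
The first two amalgams are abelian, and the third is $W^*(v_1,v_2)$. The proof in \cite{GJKEP26} shows that the tower is weakly coarse. It treats the abelian amalgams by weak containment, and the third amalgam by a normal form analysis that occupies Section 3 of that paper. Fullness then passes up the tower from $M_2$, where it is deduced from a theorem of Ioana \cite[Theorem 6.1]{Ioa15}.

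We keep from \cite{GJKEP26} the plan of splitting $L^2(\Theta(M))$ along the tower, and the insight that the position of $W^*(v_1,v_2)$ relative to $M_n$ is what matters. We make three changes.
\begin{enumerate}[(1)]
\item No normal form is needed. The algebra generated by $M_n,v_1,v_2$ is graded by $\F_2=\ip{v_1,v_2}$, with $M_n$ in degree $e$. This follows from one short induction (Lemma \ref{lem: grading}), and it gives the case of \cite[Theorem 3.2]{GJKEP26} that is relevant to Theorem \ref{main}.
\item No weak containment is needed. We carry two bounded operators, which come from the paradoxical decomposition of $\F_2$, through each amalgamated free product. They force almost central elements to be close to $M_2$.
\item Fullness of $M_2$ is not needed. The middle unitary $w$ of the \emph{next} handle satisfies $\|[w,y]\|_2=\sqrt2\,\|y-\tau(y)1\|_2$ for all $y\in M_2$.
\end{enumerate}
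Apart from basic von Neumann algebra theory, the only input is the definition of an amalgamated free product and of its Hilbert space.

The tools have classical sources. The induction in (1) is modeled on the reduction of words in HNN extensions of groups \cite{Bri63}; see \cite{Ued05} for the von Neumann algebraic setting. The use of paradoxical decompositions to exclude central sequences goes back to Murray and von Neumann \cite{MvN43} (see also \cite{Eff75}), and the operators in (2) witness non-amenability of a representation in the sense of Bekka \cite{Bek90}. For the abelian amalgams, (2) is an elementary instance of the spectral gap arguments of Popa \cite{Pop07} and of Chifan and Houdayer \cite[Proposition 3.1]{CH10}.

\section{Preliminaries}\label{sec: preliminaries}

Until \S\ref{sec: states}, every von Neumann algebra comes with a faithful normal tracial state $\tau$. Inclusions are unital and trace-preserving, $E_B$ is the trace-preserving conditional expectation onto $B$, and modules are normal. A $\mathrm{II}_1$ factor $M$ is \emph{full} if $M'\cap M^{\cU}=\C1$ for a free ultrafilter $\cU$ on $\mathbb{N}$. We refer to \cite{AP} for background.

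\subsection{Amalgamated free products}

Given $B\subset D$, put
\[
\widetilde D=D*_B(B\ootimes L(\Z)).
\]
The canonical generator $t$ of $L(\Z)$ is called the \emph{stable letter}. It commutes with $B$, and together with $D$ it generates $\widetilde D$. We use two standard facts (see \cite[Section 3]{Pop93}).

First, freeness over $B$ gives, for $m\ge1$, nonzero integers $k_1,\dots,k_m$ and $d_0,\dots,d_m\in D$,
\begin{equation}\label{eq: reduced}
\tau(d_0t^{k_1}d_1\cdots t^{k_m}d_m)=0\quad\text{if }E_B(d_i)=0\text{ for all }0<i<m.
\end{equation}

Second, $L^2(\widetilde D)\ominus L^2(B)$ is the direct sum of the alternating tensor products over $B$ of the spaces $L^2(D)\ominus L^2(B)$ and $L^2(B\ootimes L(\Z))\ominus L^2(B)$. The summands that begin with the latter space form a $B$-$D$-bimodule $\cK$, and as $D$-$D$-bimodules
\begin{equation}\label{eq: fusion}
L^2(\widetilde D)\ominus L^2(D)\cong L^2(D)\otimes_B\cK.
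\end{equation}
Thus each bounded operator $T$ on $L^2(D)$ that commutes with the right action of $B$ defines an operator $T\otimes1$ on \eqref{eq: fusion} that commutes with the right action of $D$. The map $T\mapsto T\otimes1$ is a unital $*$-homomorphism, and it sends left multiplication by $d\in D$ to left multiplication by $d$.

\subsection{Paradoxical pairs}

Fix free Haar unitaries $a,b$, and identify $W^*(a,b)$ with $L(\F_2)$.

\begin{defn}
A \emph{paradoxical pair} on a left $W^*(a,b)$-module $\cH$ is a pair of self-adjoint contractions $X,Y\in\mathbb{B}(\cH)$ such that
\[
(aXa^*-X)+(bYb^*-Y)\ge2.
\]
\end{defn}

Paradoxical pairs are preserved by direct sums, by compression to submodules, by convex combinations and by weak operator limits.

\begin{lem}\label{lem: existence}
Every left $W^*(a,b)$-module carries a paradoxical pair.
\end{lem}

\begin{proof}
Every such module embeds in a direct sum of copies of $\ell^2(\F_2)$, so it suffices to treat $\ell^2(\F_2)$. Let $X$ be multiplication by the function that equals $1$ on the reduced words beginning with $a^{-1}$ and $-1$ elsewhere. Then $aXa^*$ is multiplication by the function that equals $-1$ on the words beginning with $a$ and $1$ elsewhere. So $aXa^*-X$ equals $0$ on the words beginning with $a^{\pm1}$ and $2$ elsewhere. Define $Y$ in the same way from $b$. No word begins with both $a^{\pm1}$ and $b^{\pm1}$, so the inequality holds.
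\end{proof}

\begin{lem}\label{lem: gap}
Suppose that a $W^*(a,b)$-bimodule $\cH$ carries a paradoxical pair $X,Y$ that commutes with the right action. Then
\[
\|\xi\|\le\|a\xi-\xi a\|+\|b\xi-\xi b\|\qquad\text{for all }\xi\in\cH.
\]
\end{lem}

\begin{proof}
Put $\eta=a^*\xi a$. Right multiplication by $a$ is a unitary commuting with $X$, so
\[
\ip{(aXa^*-X)\xi,\xi}=\ip{X\eta,\eta}-\ip{X\xi,\xi}\le2\|\xi\|\,\|\eta-\xi\|=2\|\xi\|\,\|a\xi-\xi a\|.
\]
The same estimate holds for $b$ and $Y$. The two left-hand sides add up to at least $2\|\xi\|^2$.
\end{proof}

\section{Computations for one handle}\label{sec: handle}

\begin{notation}\label{not: handle}
Let $u_1,u_2$ be unitaries in a tracial von Neumann algebra $N_0$, and let $B_j=W^*(u_j)$. Form
\begin{align*}
N_1&=N_0*_{B_1}(B_1\ootimes L(\Z)),&&\text{with stable letter }v_1,\\
N_2&=N_1*_{B_2}(B_2\ootimes L(\Z)),&&\text{with stable letter }v_2,\\
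N_3&=N_2*_{C}(C\ootimes L(\Z)),&&\text{with stable letter }w,
\end{align*}
where $C=W^*(v_1,v_2)$. We say that $N_3$ is obtained from $N_0$ by \emph{attaching a handle}. For $g\in\F_2$, let $v_g$ be the corresponding word in $v_1,v_2$.
\end{notation}

\begin{prop}\label{prop: position}
In the setting of Notation \ref{not: handle}:
\begin{enumerate}[(1)]
\item $v_1,v_2$ are free Haar unitaries, and $E_C(y)=\tau(y)1$ for all $y\in N_0$;
\item there is a closed left $N_0$-submodule $\cH\subset L^2(N_2)$ such that $L^2(N_2)=\bigoplus_{g\in\F_2}\cH v_g$.
\end{enumerate}
\end{prop}

For a group $G$, a \emph{$G$-grading} of a tracial von Neumann algebra $D$ will mean a family $(D_g)_{g\in G}$ of linear subspaces, with weakly dense span, such that
\[
1\in D_e,\qquad D_gD_h\subset D_{gh},\qquad (D_g)^*=D_{g^{-1}},\qquad \tau(D_g)=0\ \text{ for }g\ne e.
\]
Elements of $D_g$ are said to have \emph{degree} $g$. Elements of different degrees are orthogonal in $L^2(D)$.

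\begin{lem}\label{lem: grading}
Let $D$ be $G$-graded, let $B$ be a von Neumann subalgebra contained in $D_e$, and let $\ip{z}$ be an infinite cyclic group. Then $\widetilde D=D*_B(B\ootimes L(\Z))$ has a $(G*\ip{z})$-grading in which the elements of $D_g$ have degree $g$ and the stable letter $t$ has degree $z$.
\end{lem}

\begin{proof}
For $h\in G*\ip{z}$, let $\widetilde D_h$ be the span of the products
\[
x=d_0t^{k_1}d_1\cdots t^{k_m}d_m\qquad(m\ge0,\ k_i\in\Z,\ d_i\in D_{g_i})
\]
for which $g_0z^{k_1}g_1\cdots z^{k_m}g_m=h$. The only axiom that needs checking is that $\tau(x)=0$ when $h\neq e$. We use induction on $m$, the case $m=0$ being part of the hypothesis. Let $m\ge1$. If some $k_i$ is zero, then $x$ is a shorter product, so assume that all $k_i$ are nonzero.

Let $0<i<m$. If $g_i\ne e$, then $\tau(Bd_i)\subset\tau(D_{g_i})=0$, so $E_B(d_i)=0$. If $g_i=e$, then
\[
d_{i-1}t^{k_i}E_B(d_i)t^{k_{i+1}}=\big(d_{i-1}E_B(d_i)\big)t^{k_i+k_{i+1}}.
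\]
Hence substituting $E_B(d_i)$ for $d_i$ in $x$ gives a shorter product of degree $h$, which has trace zero by induction. We may therefore replace $d_i$ by $d_i-E_B(d_i)\in D_e$ without changing $\tau(x)$. After doing this for each $i$ in turn, \eqref{eq: reduced} gives $\tau(x)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: position}]
Grade $N_0$ by the trivial group and apply Lemma \ref{lem: grading} twice. This is allowed because $B_1$ and $B_2$ lie in $N_0$, which stays in degree $e$. We obtain an $\F_2$-grading of $N_2$ in which $N_0$ has degree $e$ and $v_g$ has degree $g$. In particular $\tau(v_gy)=0$ for $g\ne e$ and $y\in N_0$, which proves (1). Since $(N_2)_g=(N_2)_ev_g$, the closure $\cH$ of $(N_2)_e$ in $L^2(N_2)$ satisfies (2).
\end{proof}

\begin{prop}\label{prop: pair}
In the setting of Notation \ref{not: handle}, suppose that $N_0$ contains free Haar unitaries $a,b$. Then $L^2(N_3)\ominus L^2(N_0)$ carries a paradoxical pair for $a,b$ that commutes with the right action of $N_0$.
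\end{prop}

\begin{proof}
By taking a direct sum, it is enough to treat $L^2(\widetilde D)\ominus L^2(D)$, where $D\subset\widetilde D$ is one of the three inclusions $N_{j-1}\subset N_j$. Let $B$ be the amalgam of this inclusion. By \eqref{eq: fusion}, it suffices to find a paradoxical pair $X,Y$ on $L^2(D)$ that commutes with the right action of $B$, for then $X\otimes1,Y\otimes1$ is the required pair.

\textbf{Case 1:} $B=W^*(u_j)$. Take any paradoxical pair $X_0,Y_0$ on $L^2(D)$, using Lemma \ref{lem: existence}. Let $R$ be right multiplication by $u_j$. This unitary commutes with the left action of $a$ and $b$, so the averages
\[
X_k=\frac1k\sum_{i=1}^{k}R^iX_0R^{-i},\qquad Y_k=\frac1k\sum_{i=1}^{k}R^iY_0R^{-i}
\]
form paradoxical pairs. Their commutators with $R$ have norm at most $2/k$. Any weak operator cluster point $(X,Y)$ of $(X_k,Y_k)$ is thus a paradoxical pair that commutes with $R$, and hence with the right action of $B$.

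\textbf{Case 2:} $B=C$ and $D=N_2$. Let $\cH$ be as in Proposition \ref{prop: position}(2), and use Lemma \ref{lem: existence} to choose a paradoxical pair $X_0,Y_0$ on $\cH$. Define $X$ and $Y$ on $L^2(N_2)=\bigoplus_g\cH v_g$ by
\[
X(\xi v_g)=(X_0\xi)v_g,\qquad Y(\xi v_g)=(Y_0\xi)v_g\qquad(\xi\in\cH,\ g\in\F_2).
\]
This is a direct sum of copies of $X_0,Y_0$, so it is a paradoxical pair. It commutes with right multiplication by every $v_g$, and hence with the right action of $C$.
\end{proof}

\section{Fullness of the iterated construction}\label{sec: fullness}

The iterated $3$-handle construction of \cite{GKEP25} starts from $M_1=M$ and obtains $M_{n+1}$ from $M_n$ by attaching a handle along a pair of unitaries of $M_n$. The algebra $\Theta(M)$ is the tracial inductive limit of the $M_n$. The pairs are chosen by a diagonal enumeration, so as to exhaust a $\|\cdot\|_2$-dense set of pairs at every level. Our argument works for any choice of pairs.

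\begin{proof}[Proof of Theorem \ref{main}]
Let $a,b\in M_2$ be the unitaries $v_1,v_2$ of the first handle. They are free Haar unitaries by Proposition \ref{prop: position}(1). Let $w\in M_3$ be the last stable letter of the second handle. Fix $x\in\Theta(M)$, and put
\[
\xi=x-E_{M_2}(x),\qquad y=E_{M_2}(x)-\tau(x)1.
\]

We first bound $\xi$. It lies in the $M_2$-bimodule
\begin{equation}\label{eq: tower}
L^2(\Theta(M))\ominus L^2(M_2)=\bigoplus_{n\ge2}\big(L^2(M_{n+1})\ominus L^2(M_n)\big).
\end{equation}
By Proposition \ref{prop: pair}, each summand carries a paradoxical pair for $a,b$ that commutes with the right action of $M_2$, and therefore so does the sum. Since $\mathrm{id}-E_{M_2}$ is an $M_2$-bimodular contraction for $\|\cdot\|_2$, Lemma \ref{lem: gap} gives
\begin{equation}\label{eq: xi}
\|\xi\|_2\le\|[a,\xi]\|_2+\|[b,\xi]\|_2\le\|[a,x]\|_2+\|[b,x]\|_2.
\end{equation}

Next we bound $y$. Apply Proposition \ref{prop: position}(1) to the second handle, for which $N_0=M_2$. As $\tau(y)=0$, it shows that $E_C(y^*)=0$, where $C$ is the amalgam that defines $w$. Then \eqref{eq: reduced} gives $\tau(w^*y^*wy)=0$, that is, $wy\perp yw$. Consequently
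\[
\sqrt2\,\|y\|_2=\|[w,y]\|_2=\|[w,x-\xi]\|_2\le\|[w,x]\|_2+2\|\xi\|_2.
\]
It follows that
\[
\|x-\tau(x)1\|_2\le\|\xi\|_2+\|y\|_2\le(1+\sqrt2)\|\xi\|_2+\tfrac1{\sqrt2}\|[w,x]\|_2,
\]
and together with \eqref{eq: xi} this proves \eqref{eq: gap}.

Applying \eqref{eq: gap} to the terms of a bounded sequence shows that $\Theta(M)'\cap\Theta(M)^{\cU}=\C1$. In particular $\Theta(M)$ is a factor. It is tracial and contains a Haar unitary, so it is a full $\mathrm{II}_1$ factor.
\end{proof}

\begin{remark}
We used only that $M$ is a tracial von Neumann algebra. Separability enters the construction only through the enumeration of pairs. If one instead attaches handles along an infinite ordinal, taking inductive limits at limit stages, then \eqref{eq: tower} still holds with $n$ running over ordinals, and the proof is unchanged.
\end{remark}

\section{A remark on non-tracial states}\label{sec: states}

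In \cite[Section 5]{GJKEP26}, handles are also attached to a von Neumann algebra with a faithful normal state $\varphi$, along unitaries $u_j$ for which $W^*(u_j)$ admits a $\varphi$-preserving conditional expectation. The proof above applies in this setting too. Since $W^*(u_j)$ is abelian, Takesaki's theorem \cite{Tak72} places $u_j$ in the centralizer of $\varphi$. The stable letters $v_1,v_2,w$ then lie in the centralizer of the extended state. Our estimates involve right multiplication only by elements of the centralizer, and right multiplication by a unitary of the centralizer is a unitary on the GNS space. The proof of Lemma \ref{lem: grading} does not use the trace identity. So \eqref{eq: gap} holds with $\varphi$ in place of $\tau$ and with the norm $\|x\|_\varphi=\varphi(x^*x)^{1/2}$, and the inductive limit is again a full factor. We do not address its type, for which we refer to \cite{GJKEP26}.

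\end{document}
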